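# Chains of rotational tori and long-lived filaments of every high multiplicity in a 3D galactic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chains of tori and sticky filaments have been found numerically around a few periodic orbits of a rotating triaxial double Miyamoto potential. We prove that they exist in the same potential, with the same parameters, for every sufficiently large multiplicity $m$. We construct stable and simple unstable $m$-periodic orbits, both planar and three-dimensional, and obtain an asymptotic formula for their exponentially small characteristic exponents. For almost every Jacobi constant in an interval, the stable orbit is surrounded by chains of $m$ tori in the 4D surface of section. The points of the unstable orbit are joined by a filament with $2m$ loops. Outside an exponentially small set of Jacobi constants, every orbit starting close to these points stays near the filament for a number of intersections that is doubly exponential in $m$. We assume neither small triaxiality nor any genericity condition.

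## 1. Introduction

Katsanikas, Patsis and Pinotsis [2011] (hereafter KPP11) examined numerically the neighborhoods of 2-periodic and 7-periodic orbits in a rotating galactic potential. Around the stable orbits they found chains of rotational tori. Near the simple unstable orbits the consequents traced filaments for several thousand intersections and then spread into a cloud. They suggested that this behavior is generic. In the present paper we prove the existence of the chains and of the filaments for all large multiplicities, and we bound the lifetime of the filaments from below.

The surface of section is $y=0$, $\dot y>0$. The multiplicity of a periodic orbit is the number of its points on this surface. The orbit is stable if its four nontrivial multipliers are distinct and lie on the unit circle. It is simple unstable if one pair lies on the circle and the other is real and off the circle. The Hamiltonian, whose value is the Jacobi constant $E_J$, is

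$$H=\tfrac12(\dot x^2+\dot y^2+\dot z^2)+\Phi-\tfrac12\Omega_b^2(x^2+y^2),$$

$$\Phi=-\sum_{i=1}^2\frac{GM_i}{\big(x^2+y^2/q_a^2+c_i(z)^2\big)^{1/2}},\qquad c_i(z)=a_i+\big(z^2/q_b^2+b_i^2\big)^{1/2}.$$

Let $\langle\cdot\rangle$ be the mean over an angle $\theta$, and put

$$w=\cos^2\theta+\frac{\sin^2\theta}{q_a^2},\qquad g=\frac{w^{-1/2}}{\langle w^{-1/2}\rangle},\qquad g_1=\langle g\cos2\theta\rangle,$$

$$\nu^2=\frac{\langle w^{-3/2}\rangle}{q_b^2\langle w^{-1/2}\rangle}\sum_{i=1}^2\frac{M_i}{M_1+M_2}\Big(1+\frac{a_i}{b_i}\Big).$$

All parameters are positive, except that $a_1$ may vanish. Our only assumptions are

$$q_a\neq1,\qquad \nu^2>9/8.\tag{1}$$

The first gives $g_1\ne0$, because $g$ is then a strictly monotone function of $\cos2\theta$. KPP11 use $a_1=0$, $b_1=0.495$, $a_2=7.258$, $b_2=0.520$ (in kpc), $M_1=2.05\times10^{10}M_\odot$, $M_2=25.47\times10^{10}M_\odot$, $q_a=1.2$, $q_b=0.9$ and $\Omega_b=60$ km s$^{-1}$ kpc$^{-1}$. Here $w\le1$, so $\nu^2>13$ and (1) holds.

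The picture of KPP11 has been extended numerically, in this potential [Katsanikas et al. 2013] and in 4D maps [Zachilas et al. 2013, Lange et al. 2014, Onken et al. 2016]. Analytical descriptions of resonance zones [Todesco 1994, Gelfreich et al. 2013, Medvedev et al. 2015] assume that the resonant term does not vanish. In a given analytic system this term is exponentially small in $m$, and no fixed order of averaging detects it. For twist maps, Martín et al. [2016a] proved exponentially small upper bounds, and Martín et al. [2016b] investigated the asymptotics numerically in billiards. Doubly exponential stability times are known near Diophantine tori [Morbidelli and Giorgilli 1995], but those estimates do not confine an orbit to a thin layer inside a resonance zone.

The closest rigorous work is that of Guardia et al. [2016]. They computed the exponentially small splitting of the parabolic manifolds of the planar restricted three-body problem for every mass ratio. Like them, we use the fact that a distant star sees a rapidly rotating potential. Here we compute the resonant term for bounded periodic orbits, in three degrees of freedom. The continuation to complex time and the use of a symplectic product to measure a small difference go back to Lazutkin (see Gelfreich and Lazutkin [2001]). The averaging in Section 2.3.2 follows Neishtadt [1984] and Pöschel [1993].

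## 2. Spaces of Section

### 2.1. Orbits

Our orbits lie far outside corotation. In the inertial frame, their projections on the equatorial plane are close to a Kepler ellipse of eccentricity $e$, whose period is $N$ half-turns of the potential. The planar orbits ($j=1$) close after one radial oscillation and the 3D orbits ($j=2$) after two. The letter $e$ always denotes the eccentricity. We set

$$k=\frac{2m}{j},\quad N=k+2,\quad \varepsilon=\frac2N,\quad \beta=\sqrt{1-e^2},\quad \sigma=\ln\frac{1+\beta}{e}-\beta>0,$$

$$\mu=G(M_1+M_2)\langle w^{-1/2}\rangle,\qquad A=\Big(\frac{\mu}{\varepsilon^2\Omega_b^2}\Big)^{1/3},\qquad E_J=-\frac{\mu(1+N\beta)}{2A}.\tag{2}$$

For each $m$, therefore, $e$ parametrizes the Jacobi constant.

**Theorem.** *Assume (1), and let $j=1$ or $2$. There are a compact interval $\mathcal J\subset(0,1)$ of positive length and constants $c,C,m_0>0$ such that the following holds on the level (2) for every $m\ge m_0$.*

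*(a) For every $e\in\mathcal J$ there are a stable orbit $s_m$ and a simple unstable orbit $u_m$ of multiplicity exactly $m$. They are planar if $j=1$ and three-dimensional if $j=2$. They have pairs of multipliers $\exp(\pm ij\lambda_s)$ and $\exp(\pm j\lambda_u)$ respectively, where $\lambda_{s,u}=\lambda\,(1+O(\exp(-cm)))$ and*

$$\lambda^2=\frac{24(2\pi)^{3/2}|g_1|}{e^2}\,(N\beta)^{5/2}\exp(-N\sigma)\,\big(1+O(m^{-1/3})\big).\tag{3}$$

*(b) For almost every $e\in\mathcal J$, every neighborhood of $s_m$ in the surface of section contains a set of positive measure filled by invariant chains of $m$ two-dimensional tori, one around each point of $s_m$. These tori have upper Lebesgue density one at the points of $s_m$.*

*(c) The surface of section contains a band with analytic coordinates $-\pi\le\psi\le4\pi m+\pi$, $\eta\in\mathbb R$, $Z\in\mathbb R^2$, $|\eta|+|Z|\le m^{-C}$, whose two ends overlap. The coordinates distort local distances by at most a power of $m$. The points of $u_m$ and $s_m$ are exponentially close to $(4\pi l,0,0)$ and $(4\pi l+\pi,0,0)$, $0\le l<m$. Put*

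$$\mathcal E=\tfrac12\eta^2+\lambda^2\cos\psi .$$

*Let $e$ lie outside a certain subset of $\mathcal J$ of measure at most $\exp(-cm)$. Then every orbit starting with $|\eta|\le3\lambda$, $|Z|\le\lambda^{3/4}$ remains in the band and satisfies*

$$|\mathcal E-\mathcal E_{\rm initial}|\le\lambda^{11/5},\qquad \big||Z|^2-|Z_{\rm initial}|^2\big|\le\lambda^{9/5}\tag{4}$$

*for at least $\exp(\lambda^{-1/20})\ge\exp\exp(\sigma m/41)$ intersections.*

The filaments are the sets $\mathcal E=\lambda^2$, $|Z|=$ const. Since $\mathcal E$ varies by $2\lambda^2$ across an island, the layer (4) is exponentially thin compared with the island.

Below, $c$ and $C$ are positive constants independent of $m$ and $e$. We write $\delta=\exp(-N\sigma)$, and $O^*(a)$ denotes a quantity bounded by $m^Ca$.

Let $r,\varphi$ be polar coordinates in the rotating frame, and put

$$\theta=\pi-\varphi,\quad r=A\rho,\quad \dot r=\varepsilon\Omega_bA\,p,\quad \dot z=\varepsilon\Omega_b v,\quad r^2(\dot\varphi+\Omega_b)=\varepsilon\Omega_bA^2\ell .$$

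We do not rescale $z$. The number $\kappa=A^{-2}$ is a constant multiple of $\varepsilon^{4/3}$. The equation $H=E_J$ becomes

$$h=\frac{p^2}2+\frac{\ell^2}{2\rho^2}+\frac{\kappa v^2}2-U,\qquad \ell=\beta+\varepsilon\big(h+\tfrac12\big),\qquad U=\frac{g(\theta)}\rho-\frac{\kappa}{\rho^3}W\Big(\theta,z,\frac\kappa{\rho^2}\Big).\tag{5}$$

The function $W$ is analytic, even in $\theta$ and in $z$, and $\pi$-periodic in $\theta$. Its leading part is $W(\theta,z,0)=w^{-3/2}\sum_i GM_ic_i^2/(2\mu)$. Equations (5) define $h$ as a function of $X=(\rho,p,z,v)$ and $\theta$. With $\theta$ as time,

$$\frac{dX}{d\theta}=\varepsilon V,\qquad V=\frac{\big(p,\ \ell^2\rho^{-3}+U_\rho,\ v,\ U_z/\kappa\big)}{1-\varepsilon\ell\rho^{-2}}.\tag{6}$$

Here $V$ is the Hamiltonian field of $h$ for the form $\varpi=dp\wedge d\rho+\kappa\,dv\wedge dz$. The surface of section is $\theta\in2\pi\mathbb Z$. If $P$ is the map from $\theta=0$ to $\theta=\pi$, the Poincaré map is $P^2$. Let $\iota$ be the identity for $j=1$ and the symmetry $(z,v)\mapsto(-z,-v)$ for $j=2$.

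As $m\to\infty$, the averaged vertical motion obeys

$$z''+\frac{Q(z)}{\rho_e(t)^3}=0,\qquad Q(z)=\langle W_z(\theta,z,0)\rangle=\nu^2z-\gamma z^3+\dots\tag{7}$$

Here $\rho_e=1-e\cos E$ and $t=E-e\sin E$. We have $\gamma>0$ because $a_2>0$. Let $\mathcal A$ be the period map of (7) followed by $\iota$.

**Lemma 1.** *On some interval $\mathcal J$, the map $\mathcal A$ has an analytic family of fixed points $\zeta_e$ with multipliers $\exp(\pm i\alpha_0(e))$, where $\alpha_0$ is real, $\alpha_0\notin\frac\pi2\mathbb Z$ and $\alpha_0'\neq0$. For $j=1$, $\zeta_e=0$. For $j=2$, $\zeta_e\ne0$, and $\zeta_e$ can be made arbitrarily small while $\mathcal J$ stays in a fixed compact subset of $(0,1)$.*

*Proof.* Consider the Hill operator $\mathcal L_e=-d^2/dt^2-\nu^2\rho_e^{-3}$. With $z=\rho_e\xi$ and the true anomaly $f$, the equation $\mathcal L_ez=0$ becomes

$$(1+e\cos f)(\xi_{ff}+\xi)+(\nu^2-1)\xi=0 .$$

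We use Ince's argument [Magnus and Winkler 1966]. For an antiperiodic solution $\sum\xi_n\exp(inf)$, $n\in\mathbb Z+\frac12$, the numbers $y_n=(1-n^2)\xi_n$ satisfy

$$\frac e2(y_{n-1}+y_{n+1})+\Big(1+\frac{\nu^2-1}{1-n^2}\Big)y_n=0 .$$

The discrete Wronskian of two such sequences is constant and tends to zero, so they are dependent. Thus zero is never a double antiperiodic eigenvalue of $\mathcal L_e$ for $0<e<1$.

As $e\to1$, the coefficient $(\nu^2-1)/(1+e\cos f)$ tends to a function that is at least $2(\nu^2-1)/(f-\pi)^2$. Since $2(\nu^2-1)>1/4$, Sturm comparison with Euler's equation shows that the number of zeros per period tends to infinity. Every antiperiodic eigenvalue therefore becomes negative.

Choose an antiperiodic eigenvalue $\Upsilon(e)$ that is the upper end of a stability band and is positive at $e=0$. It is simple, hence analytic, near each of its zeros. So its zeros are isolated, and at some $e_*$ it changes from positive to negative. For $e$ slightly below $e_*$, zero lies inside the band, and $z=0$ is elliptic. This gives the case $j=1$.

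Let $\phi$ be the normalized eigenfunction at $e_*$. Lyapunov–Schmidt reduction of (7) on antiperiodic functions gives $\Upsilon(e)a+\gamma_1a^3+\dots=0$ for the amplitude $a$ of $\phi$, with $\gamma_1=\gamma\int\phi^4\rho_{e_*}^{-3}dt>0$. For $e$ slightly above $e_*$ there is a solution with $a^2\sim-\Upsilon/\gamma_1$. For the operator linearized at this solution, the band ends at $\Upsilon+3\gamma_1a^2+o(a^2)\sim-2\Upsilon>0$. So this solution is also elliptic, which gives the case $j=2$.

In both cases the multipliers approach the real axis as $e\to e_*$. Thus $\alpha_0$ is analytic and nonconstant, and we can choose $\mathcal J$. ∎

### 2.2. 4D spaces of section in the neighborhood of the resonant ellipse

#### 2.2.1. Continuation to complex time

Take complex parameters $\chi=(h_0,\zeta)$ with $|h_0+\frac12|\le\varepsilon$ and $|\zeta|\le r_0$, where $r_0$ is small and fixed. Put $\ell_0=\beta+\varepsilon(h_0+\frac12)$. Let $X_0(t;\chi)=(\rho_0,p_0,z_0,v_0)$ solve

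$$X'=V_0(X)=\big(p,\ \ell_0^2\rho^{-3}-\rho^{-2},\ v,\ -Q(z)\rho^{-3}\big).$$

Its radial part is the Kepler orbit of energy $h_0$ with pericenter at $t=0$, and $(z_0,v_0)=\zeta$ at $t=0$. Define

$$\omega=1-\varepsilon\ell_0\rho_0^{-2},\qquad \tau=\int_0^t\omega\,dt=t-\varepsilon f .$$

We use $t$ or $\tau$ as the variable, whichever is convenient. We seek $X(t,\theta)$, $\pi$-periodic in $\theta$, such that

$$\mathcal DX=\omega V(X,\theta),\qquad \mathcal D=\partial_t+\varepsilon^{-1}\omega\,\partial_\theta=\omega\,(\partial_\tau+\varepsilon^{-1}\partial_\theta).\tag{8}$$

This says that $X$ solves (6) along every line $\tau-\varepsilon\theta=$ const.

We work in the rhombus

$$D=\{t:\ |\operatorname{Im}t|\le\sigma-\Lambda\varepsilon+\sigma(\pi-|\operatorname{Re}t-\pi|)\},$$

where $\Lambda$ is a large constant. In expressions $C/\Lambda$, the constant $C$ does not depend on $\Lambda$. Let $d=d(t)\ge c\Lambda\varepsilon$ be the distance from $t$ to the four points $\pm i\sigma$, $2\pi\pm i\sigma$. The rhombus is convex and contains a fixed disk around $0$. Hence

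$$d(t')\ge c\,\big(d(t)+|t-t'|\big)\quad\text{for }t'\in[0,t].\tag{9}$$

The function $E-e\sin E$ has no finite asymptotic values, and its critical values are $\pm i\sigma+2\pi\mathbb Z$. Varying $h_0$ moves the corresponding branch points $t_*$ by $O(\varepsilon)$. So $\rho_0$ is holomorphic and nonzero in $D$, and near a branch point

$$\rho_0^2=\pm2i\ell_0(t-t_*)\big(1+O(d^{1/2})\big).$$

The Volterra equation for $z_0$ on $[0,t]$ has kernel $|t-t'||\rho_0(t')|^{-3}\le Cd(t')^{-1/2}$, which is uniformly integrable. Thus, for small $r_0$, $z_0$ extends to $D$, with $|z_0|\le C|\zeta|$ and $|v_0|\le C|\zeta|d^{-1/2}$. We choose $\mathcal J$ so that $|\zeta_e|<r_0/2$.

For vectors we use the norm

$$|\xi|_t=d^{-1/2}|\xi_\rho|+d^{1/2}|\xi_p|+|\xi_z|+d\,|\xi_v| .$$

For a function $\sum\xi_n\exp(2in\theta)$ we sum the norms of the coefficients. We write $\tilde\xi=\xi-\langle\xi\rangle$.

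In a ball $|X-X_0|_t\le c$, equations (5) give $h=O(1/d)$ and $\ell-\ell_0=O(\varepsilon/d)$. Write $\omega V=V_0+V_1+V_2$, where

$$V_1=\Big(0,\ -\frac{g-1}{\rho^2},\ 0,\ -\frac{W_z(\theta,z,0)-Q(z)}{\rho^3}\Big).$$

In this ball

$$|V_0|_t\le Cd^{-1},\qquad |V_1|_t+|\tilde V|_t\le Cd^{-1/2},\qquad |V_2|_t\le C\varepsilon d^{-2},\tag{10}$$

where $\tilde V$ is taken at fixed $X$. By Cauchy's inequalities, the derivatives in $X$ obey the same bounds in a smaller ball. The sum of the moduli of the Fourier coefficients is an algebra norm, so the bounds for $V_0,V_1,V_2$ persist when $X$ depends on $\theta$.

Let $Y$ be the zero-mean primitive in $\theta$ of $V_1(X_0,\theta)$, and put $X_1=X_0+\varepsilon Y$. By evenness, $Y=0$ at $\theta=0$.

**Lemma 2.** *For $\Lambda$ large and $\varepsilon$ small, (8) has a solution that is holomorphic in $t\in D$ and in $\chi$, is real for real arguments, and satisfies*

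$$|X-X_1|_t\le C\varepsilon^{4/3}d^{-1},\qquad |\tilde X|_t\le C\varepsilon d^{-1/2}.\tag{11}$$

*Proof.* The field $V_1$ depends only on $\rho,z,\theta$, while $Y$ has only $p$ and $v$ components. So the residual $\mathcal R=\omega V(X_1)-\mathcal DX_1$ equals

$$\mathcal R=V_0(X_1)-V_0(X_0)+(1-\omega)V_1(X_0)-\varepsilon\partial_tY+V_2(X_1).$$

At $X_0$, equations (5) give

$$\omega\,(h-h_0)=-(g-1)/\rho_0+O(\kappa d^{-3/2}+\varepsilon^2d^{-2}).$$

Therefore $V_2(X_1)$ equals the zero-mean vector $\big(0,-2\varepsilon\ell_0(g-1)/(\omega\rho_0^4),0,0\big)$, up to $O(\kappa d^{-3/2}+\varepsilon^2d^{-5/2})$. The part of $V_0(X_1)-V_0(X_0)$ that is linear in $Y$ also has zero mean. Thus

$$|\mathcal R|_t\le C\varepsilon d^{-3/2},\qquad |\langle\mathcal R\rangle|_t\le C(\kappa d^{-3/2}+\varepsilon^2d^{-5/2}).\tag{12}$$

We invert $\mathcal D$ on a harmonic $n\neq0$ by integrating against $\exp\big(2in(\tau(t')-\tau(t))/\varepsilon\big)$ along a segment ending at $t$. The segment starts at the top vertex of $D$ if $n>0$ and at the bottom vertex if $n<0$. Since $\omega=1+O(1/\Lambda)$, the kernel is bounded by $\exp(-c|t-t'|/\varepsilon)$. The ratios $d(t)/d(t')$ and $d(t')/d(t)$ are at most $1+|t-t'|/\varepsilon$. So this inverse $\mathcal I$ turns a bound $d^{-a}$ into a bound $C\varepsilon d^{-a}$.

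For the mean we use the propagator $\mathcal G(t,t')$ of $\xi'=B\xi$, where $B=DV_0(X_0)$. Near $t_*$, up to terms of operator norm $O(d^{-1/2})$, this system is

$$\xi_\rho''=\tfrac34(t-t_*)^{-2}\xi_\rho,\qquad \xi_z''=0 .$$

Its basic solutions have norms of orders $d^{-1},d,1,d$. By (9) and Gronwall's inequality,

$$d(t)\,|\mathcal G(t,t')\xi|_t\le C\,d(t')\,|\xi|_{t'}\quad\text{for }t'\in[0,t].$$

Put $X=X_1+\xi$ and $\mathcal N(\xi)=\omega V(X_1+\xi)-\omega V(X_1)-B\xi$. It suffices to solve

$$\tilde\xi=\mathcal I\big(B\tilde\xi+\tilde{\mathcal R}+\tilde{\mathcal N}(\xi)\big),\qquad \langle\xi\rangle=\int_0^t\mathcal G(t,t')\langle\mathcal R+\mathcal N(\xi)\rangle\,dt'.\tag{13}$$

We use the norm $\|\xi\|=\sup_D d\,|\xi|_t$. For $\|\xi\|\le\varepsilon$, (10) gives $D\mathcal N=DV_1(X_0)+O(\varepsilon d^{-2})$, and the first term has zero mean.

Suppose that the means of two arguments differ by $a$ in this norm, and their oscillating parts by $b$. Then the right sides of (13) differ by at most

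$$C(a+b)/\Lambda\qquad\text{and}\qquad Cb+C(a+b)/\Lambda .$$

Here we used $\int d^{-1/2}|dt'|\le C$ and $\int\varepsilon d^{-2}|dt'|\le C/\Lambda$, which follow from (9). For large $\Lambda$ we obtain a contraction in the norm $a+4Cb$. By (12), the image of $0$ has norm $O(\kappa+\varepsilon^{3/2})$. This proves existence and the first estimate. Holomorphy and reality are preserved by the iteration.

By (10), the oscillating part of $\omega V(X)-\mathcal DX_1$ is at most $Cd^{-1/2}+C|\tilde X|_t/d$. Applying $\mathcal I$ gives

$$\sup d^{1/2}|\tilde X|_t\le C\varepsilon+(C/\Lambda)\sup d^{1/2}|\tilde X|_t ,$$

which is the second estimate. ∎

The construction depends continuously on $e$. It also works with a fixed $D$, holomorphically in $e$, when $e$ varies in a complex disk of radius $\varepsilon$.

#### 2.2.2. The return map

Put $\Psi(\tau,\chi)=X(t(\tau),0;\chi)$. By (8),

$$P\,\Psi(\tau,\chi)=\Psi(\tau+\pi\varepsilon,\chi).$$

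At a fixed distance from the branch points, $\Psi=X_0+O(\varepsilon^{4/3})$. The derivatives of the error are $O(\varepsilon^{1/3})$ in $h_0$ and $O(\varepsilon^{4/3})$ in $\tau$ and $\zeta$. So $\Psi$ is a chart of the surface of section. We study $F=\Psi^{-1}\iota P^k\Psi$ near $\operatorname{Re}\tau=0$.

**Proposition 3.** *There are coordinates $(\psi,\eta,Z)$ in which $\varpi$ is a constant multiple of $d\eta\wedge d\psi+dZ_2\wedge dZ_1$ and $P$ is the shift $\psi\mapsto\psi+2\pi$. The change of coordinates and its inverse have derivatives $O^*(1)$. The map $F$ is exact symplectic on the cylinder $\psi\bmod2\pi$. For $|\operatorname{Im}\psi|\le3$ and $R=|\eta|+|Z|\le m^{-C}$, it has the form*

$$\begin{aligned}\psi'&=\psi+\eta+O^*(\delta^{0.9})+O^*(R^2),\\ \eta'&=\eta+\lambda^2\sin\psi+O^*(\delta^{3/2})+O^*(\delta^{0.9}R),\\ Z'&=\mathrm{Rot}_\alpha Z+O^*(\delta^{0.9})+O^*(R^2).\end{aligned}\tag{14}$$

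*Each error term is holomorphic, the rotation angle is $\alpha=\pm\alpha_0+O(\varepsilon^{4/3})$, and $\lambda$ satisfies (3).*

*Proof. Step 1: a first bound.* The Kepler period is $T(h_0)=2\pi(-2h_0)^{-3/2}$. We have $\tau(t+T)=\tau(t)+T-2\pi\varepsilon$ and $k\pi\varepsilon=2\pi-2\pi\varepsilon$. The inverse function theorem therefore gives

$$F(\tau,h_0,\zeta)=\big(\tau+2\pi-T(h_0),\ h_0,\ \mathcal A_{h_0}(\zeta)\big)+O(\varepsilon^{4/3}).\tag{15}$$

Here $\mathcal A_{h_0}$ is the vertical period map along $\rho_0$ followed by $\iota$, so $\mathcal A_{-1/2}=\mathcal A$. Formula (15) holds for $|\operatorname{Re}\tau|\le c$, $|\operatorname{Im}\tau|\le0.9\sigma$, $|h_0+\frac12|\le\varepsilon/2$ and $\zeta$ in a fixed neighborhood of $\zeta_e$.

Since $F$ commutes with $P$, the function $F-\mathrm{id}$ has period $\pi\varepsilon$ in $\tau$. By the decay of its Fourier coefficients, its nonconstant part is $O(\delta^{0.9})$ for $\operatorname{Im}\tau=O(\varepsilon)$.

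*Step 2: canonical coordinates.* The $\varpi$-product of two derivatives of $X$ with respect to $(\tau,\chi)$ is constant along orbits. Its $n$-th harmonic in $\theta$ is thus a multiple of $\exp(-2in\tau/\varepsilon)$. The product is bounded at $t=\pi\pm3i\sigma$. Hence, for $\operatorname{Im}\tau=O(\varepsilon)$, the form $\Psi^*\varpi$ differs from its $\tau$-average by $O(\delta^2)$.

The average is closed, so it equals $dK\wedge d\tau+\varpi_1$, where the function $K$ and the closed form $\varpi_1$ depend only on $\chi$. Comparison with $X_0$ gives

$$\partial_{h_0}K=1+O(\varepsilon^{1/3}),\qquad \partial_\zeta K=O(\kappa),$$

and $\varpi_1=\kappa(1+o(1))\,d\zeta_2\wedge d\zeta_1$ on the levels of $K$. In the coordinates $(K,\zeta)$, choose a primitive of $\varpi_1$ of the form $B_1dK+B_2d\zeta_1$. The average becomes

$$dK\wedge d(\tau-B_1)+dB_2\wedge d\zeta_1 .$$

The nonconstant part has a periodic primitive of size $O(\delta^2)$. Moser's deformation argument removes it by a periodic change of size $O^*(\delta^2)$, which is absorbed in all the errors below.

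A loop around the cylinder $\tau\bmod\pi\varepsilon$ is an arc from a point $X$ to $PX$. The map $P$ changes $p\,d\rho+\kappa v\,dz$ by $d\Sigma$, where the action $\Sigma$ is single valued and $\iota$-invariant. The flux of $F$ through the loop is

$$\sum_{l=0}^{k-1}\big[\Sigma(P^{l+1}X)-\Sigma(P^lX)\big]-\big[\Sigma(\iota P^kX)-\Sigma(X)\big]=0 .$$

So $F$ is exact. For a loop $\chi=$ const, exactness expresses the mean of $K'-K$ through products of two nonconstant parts. Hence

$$\text{the mean of }K'-K\text{ over }\tau\text{ is }O^*(\delta^{1.8}).\tag{16}$$

*Step 3: the resonant loop.* We have $T'(-\frac12)=6\pi$, and $1$ is not a multiplier of $\zeta_e$. By (15), there is a real $\chi_*=(-\frac12,\zeta_e)+O(\varepsilon^{4/3})$ at which the mean displacements in $\tau$ and $\zeta$ vanish. Together with (16), this gives

$$F(\tau,\chi_*)=(\tau,\chi_*)+O^*(\delta^{0.9}).\tag{17}$$

Up to $O^*(\delta^{0.9})$, the derivative of $F$ along this loop is a constant symplectic matrix that preserves $K$. Its vertical block is conjugate to $D\mathcal A(\zeta_e)+O(\varepsilon^{4/3})$.

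We shift the vertical variables by a multiple of $K-K(\chi_*)$, with the compensating change of the angle, so that the linearized vertical equation does not contain $K$. By symplecticity, the linearized angle equation then does not contain the vertical variables. Its shear is the derivative of $\tau'-\tau$ with respect to $K$ along the curve of vertical fixed points. By (15), this is $-6\pi(1+O(\varepsilon^{1/3}))$.

Now multiply the angle by $N$, put $\eta=N\cdot(\text{shear})\cdot(K-K(\chi_*))$, and normalize the vertical variables linearly. Taylor's formula gives the first and third lines of (14). By Step 1 and (16), $\eta'-\eta=O^*(\delta^{0.9})$ on the whole domain. It only remains to compute $K'-K$ on the loop $\chi=\chi_*$.

*Step 4: transport from the branch point.* Fix $\chi=\chi_*$ and define

$$\hat X(\tau,\theta)=\iota X(\tau+k\pi\varepsilon,\theta),\qquad \Delta=\hat X-X,\qquad \Theta=\varpi(\Delta,\partial_\tau X).$$

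Let $t_1=i(\sigma-2\Lambda\varepsilon)$. Since $\rho_0$ is real on the imaginary segment, $\tau(t_1)=iS$ with $0<S<\sigma$. From

$$\exp(-if)=\frac{\cos E-e-i\beta\sin E}{1-e\cos E}\tag{18}$$

we obtain $\exp(-2S/\varepsilon)\le CN\delta$.

For $\tau\in[-iS,iS]$, the value $\tau+k\pi\varepsilon$ corresponds to a point $\hat t=t+2\pi+O(\varepsilon^{4/3})$ of $D$. Both $X$ and $\hat X$ solve (8), and both are within $C(\varepsilon^{4/3}d^{-1}+\varepsilon d^{-1/2})$ of $X_0(t)$. Hence

$$|(\partial_\tau+\varepsilon^{-1}\partial_\theta)\Delta|_t\le C|\Delta|_t/d .$$

Introduce the weight $\mathcal W(\tau)=\exp\big(-3(S-|\tau|)/(2\varepsilon)\big)$. Integrate the harmonics $n>0$ from $iS$, the harmonics $n<0$ from $-iS$, and the mean from $0$. In each case the kernel times $\mathcal W(\tau')/\mathcal W(\tau)$ is at most $\exp(-|\tau-\tau'|/(2\varepsilon))$.

The initial values at $\pm iS$ are $O(\varepsilon^{1/2})$ by (11). The initial value at $0$ is $O^*(\delta^{0.9})$ by (17), whereas $\mathcal W(0)\ge\delta^{3/4}$. The integral terms contribute at most $C/\Lambda$ times $\sup|\Delta|_t/\mathcal W$. Thus

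$$|\Delta|_t\le C\varepsilon^{1/2}\mathcal W .$$

The vector $\partial_\tau X$ solves the variational equation and has norm $O(1/d)$. The vector $\Delta$ solves it up to $O(|\Delta|_t^2/d)$. The equation is Hamiltonian, and $|\varpi(a,b)|\le C|a|_t|b|_t$. Therefore

$$(\partial_\tau+\varepsilon^{-1}\partial_\theta)\Theta=O(\varepsilon\mathcal W^2d^{-2}).$$

Integrating the harmonics of $\Theta$ from $iS$ to $0$ gives

$$\Theta_1(0)=\exp(-2S/\varepsilon)\big(\Theta_1(iS)+O(1)\big),\qquad \sum_{n\ge2}|\Theta_n(0)|=O^*(\delta^{3/2}).\tag{19}$$

For real $|\tau|\le\pi\varepsilon$, both $K'-K$ and $\Theta(0,-\tau/\varepsilon)$ equal $\Theta(\tau,0)$ up to terms quadratic in the displacement (17). With (16) and (19) we get

$$K'-K=2\operatorname{Re}\big(\Theta_1(0)\exp(-iN\tau)\big)+O^*(\delta^{3/2}).\tag{20}$$

The remainder extends holomorphically and is bounded for $|\operatorname{Im}\tau|\le0.9\sigma$. By the three lines theorem, its estimate persists for $\operatorname{Im}\tau=O(\varepsilon)$.

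*Step 5: the first harmonic.* At $\tau=iS$ we have $d\asymp\varepsilon$. There (10)–(12) and Cauchy's inequality give $|\partial_\tau X-V(X)|_t\le C\varepsilon^{-2/3}$. Also $\varpi(\Delta,V)=dh(\Delta)$, and the second derivative of $h$ has norm $O(1/d)$. Hence

$$\Theta(iS,\theta)=h(\hat X,\theta)-h(X,\theta)+O(\varepsilon^{-1/6}).$$

Throughout $D$, equations (5), (8) and (11) give

$$\mathcal D\,h(X,\theta)=-\frac{\omega\,U_\theta}{\varepsilon(1-\varepsilon\ell\rho^{-2})}=-\frac1\varepsilon\Big(\frac{g'(\theta)}{\rho_0}+O(\varepsilon^{1/3}d^{-1/2})\Big).$$

We integrate the first harmonic from $t_1$ to $\hat t_1$, along the two segments through the top vertex of $D$. The factor $\exp(iN\tau)$ equals $\exp(-2S/\varepsilon)$ at both ends and decays away from them on the scale $\varepsilon$. Since $h$ is $\iota$-invariant, (19) yields

$$\Theta_1(0)=-iNg_1\int_{t_1}^{\hat t_1}\frac{\exp(iN\tau)}{\rho_0}\,dt+O(N^{7/6}\delta).$$

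Replacing $h_0$ by $-\frac12$ changes the integrand by a factor $1+O(\varepsilon^{1/3})$. Replacing $\hat t_1$ by $t_1+2\pi$ moves the endpoint by $O(\varepsilon^{4/3})$. Both changes are within the stated error. The integrand is now $2\pi$-periodic, so the path can be moved to the real axis:

$$\Theta_1(0)=-2\pi iNg_1\Gamma_N+O(N^{7/6}\delta),\qquad \Gamma_N=\frac1{2\pi}\int_0^{2\pi}\exp(iNt-2if)\,dE .$$

The number $\Gamma_N$ is a Hansen coefficient, and we evaluate it by the classical saddle point method. Let $E=E_*+b$, where $E_*=i\ln((1+\beta)/e)$. By (18),

$$t=i\sigma+\tfrac i2\beta b^2+O(b^3),\qquad \exp(-2if)=-\frac{4\beta^2}{e^2b^2}\big(1+O(b)\big).$$

We integrate on the line $\operatorname{Im}b=-N^{-1/2}$, where $\operatorname{Im}t$ has a nondegenerate minimum at $\operatorname{Re}b=0$. Integration by parts gives $\int b^{-2}\exp(-N\beta b^2/2)\,db=-(2\pi N\beta)^{1/2}$. Thus

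$$\Gamma_N=\frac{4\beta^2}{e^2}\Big(\frac{N\beta}{2\pi}\Big)^{1/2}\delta\,\big(1+O(N^{-1/2})\big).$$

The main term of $\Theta_1(0)$ has order $N^{3/2}\delta$, so its relative error is $O(N^{-1/3})$. Multiply (20) by $N\cdot(\text{shear})$ and choose the origin of $\psi$ suitably. This gives the second line of (14), with

$$\lambda^2=24\pi^2N^2|g_1|\,\Gamma_N\,\big(1+O(N^{-1/3})\big),$$

which is (3). ∎

### 2.3. 4D spaces of section in the neighborhood of the $m$-periodic orbits

We first prove part (a). By (3), $\lambda^2$ and $\delta$ agree up to a power of $m$. The equations $\psi'=\psi$, $Z'=Z$ in (14) determine $(\eta,Z)=O^*(\delta^{0.9})$ as functions of $\psi$. The remaining equation is $\sin\psi=O^*(\lambda)$. It has one simple root near $0$ and one near $\pi$, which define $u_m$ and $s_m$ respectively.

In the variables $(\psi,\eta/\lambda,Z/\sqrt\lambda)$, the derivative of $F$ at these points is

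$$\begin{pmatrix}1&\lambda\\ \pm\lambda&1\end{pmatrix}\oplus\mathrm{Rot}_\alpha+O^*(\lambda^{1.3}).$$

The leading matrix is normal. So the eigenvalues are simple and lie within $O^*(\lambda^{1.3})$ of $\exp(\pm i\alpha)$ and of $1\pm\lambda$ (for $u_m$) or $1\pm i\lambda$ (for $s_m$). The spectrum is invariant under inversion and conjugation. Hence the pair near $1\pm\lambda$ is real, and all the other eigenvalues lie on the unit circle.

The two points are fixed by $\iota P^k$, and therefore by $(\iota P^k)^j=P^{2m}$. Their first $k$ iterates under $P$ go once around the Kepler oval in the $(\rho,p)$ plane. The spacing is of order $\varepsilon$ and the error is $O(\varepsilon^{4/3})$, so these iterates have distinct projections. For $j=2$ the next $k$ iterates are their mirror images, which differ from them because $\zeta_e\neq0$. Thus the least period under $P$ is $2m$, and the multiplicity is $m$. The multipliers are the $j$-th powers of the eigenvalues above. This proves (a).

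#### 2.3.1. Phase space structure close to $s_m$

We use the following form of the KAM theorem [Rüssmann 2001, Sevryuk 1995]. Let an integrable Hamiltonian be analytic near a compact box of actions, and suppose that the image of its frequency map lies in no hyperplane through the origin. Let an analytic perturbation tend to zero on a fixed complex neighborhood. Then all but a vanishing fraction of the measure is filled by invariant tori, which are Lagrangian graphs over the angles and carry nonresonant quasiperiodic motion.

Fix a large $m$. The orbit $s_m$ is nondegenerate and continuous in $e$, hence analytic in $e$. Let $\lambda_s(e)$ and $\alpha_s(e)=\alpha_0(e)+o(1)$ be the rotation angles of $DF$ at it.

We claim that $1,\lambda_s,\alpha_s$ are linearly independent on $\mathcal J$. Take $e_1<e_2<e_3$ in $\mathcal J$, independent of $m$. Since $\sigma$ is strictly decreasing, $\lambda_s(e_l)/\lambda_s(e_3)\to0$ for $l=1,2$ as $m\to\infty$. The determinant with rows $\big(1,\ \lambda_s(e_l)/\lambda_s(e_3),\ \alpha_s(e_l)\big)$ therefore tends to $\pm(\alpha_0(e_1)-\alpha_0(e_2))\neq0$. This proves the claim.

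Apply Floquet's theorem to (6) along $s_m$. Rescale the deviations by a small number $\varrho$, and introduce action-angle variables $(I_l,\phi_l)$ away from the axes $I_l=0$. With $I_0$ conjugate to $\phi_0=\theta/m$, the Hamiltonian is

$$I_0+\omega_1(e)I_1+\omega_2(e)I_2+O(\varrho).$$

Up to signs and integers, $\omega_1$ and $\omega_2$ are $j\lambda_s/2\pi$ and $j\alpha_s/2\pi$.

We regard $e$ as a fourth action, with a cyclic angle $\phi_3$. The frequency map is then

$$\big(1,\ \omega_1,\ \omega_2,\ \omega_1'I_1+\omega_2'I_2\big).$$

By the claim, its image lies in no hyperplane, so the KAM theorem applies. On each torus the integral $e$ is constant. The Lagrangian property then gives $\partial I_l/\partial\phi_3=\partial e/\partial\phi_l=0$. Thus the torus projects to an invariant 3-torus of (6) at one value of $e$.

This 3-torus meets the surface of section in $m$ two-dimensional tori. Each is a small deformation of a product of two circles centered at a point of $s_m$, which is what we mean by a rotational torus.

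By Fubini's theorem, the fraction of the $\varrho$-neighborhood of $s_m$ not covered by tori tends to zero in $L^1(\mathcal J)$ as $\varrho\to0$. Along a sequence of radii it therefore tends to zero for almost every $e$. This proves (b).

#### 2.3.2. Phase space structure close to $u_m$

Let $L=\lceil\lambda^{-1/20}\rceil$. We require

$$|\exp(in\alpha)-1|\ge L^{-4}\qquad\text{for }1\le n\le L^2.\tag{21}$$

Cover $\mathcal J$ by $O(m)$ intervals of length $\varepsilon$, using one rhombus $D$ for each. On such an interval $\lambda$ varies by a bounded factor. The estimate $\alpha=\pm\alpha_0+O(\varepsilon^{4/3})$ holds in a complex disk of radius $\varepsilon$ around its midpoint, so $|d\alpha/de|\ge c$. Hence (21) excludes a set of measure $O(L^{-2})$ from each interval. The total excluded measure is at most $\exp(-cm)$.

We work in the complex domain

$$|\operatorname{Im}\psi|<2,\qquad |\eta|<10\lambda,\qquad |Z_1\pm iZ_2|<10\lambda^{3/4}.$$

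The exact map $\mathrm{Rot}_{-\alpha}\circ F$ has a generating function $\psi\eta'+Z_1Z_2'+\mathcal S$, with $\mathcal S$ periodic in $\psi$. Integrating (14) on a slightly larger domain gives $\mathcal S=\mathcal E+O^*(\lambda^{9/4})$.

Replacing $\mathcal S$ by $s\mathcal S$, $0\le s\le1$, gives an isotopy whose Hamiltonian is again $\mathcal E+O^*(\lambda^{9/4})$. We compose it with $\mathrm{Rot}_{\alpha s}$. Then $F$ is the time-one map of

$$\alpha I+\mathcal E+f_0(\psi,\eta,Z,s),\qquad I=\tfrac12(Z_1^2+Z_2^2),\qquad f_0=O^*(\lambda^{9/4}).$$

We extend $f_0$ periodically in $s$. Piecewise continuity in $s$ is all that we need.

We perform $L$ averaging steps. Each reduces the three sizes of the domain by $1/(2L)$ of their initial values. Suppose that the Hamiltonian is $\alpha I+\mathcal E_l+f_l$, where $\mathcal E_l=O(\lambda^2)$ is autonomous and invariant under rotations of $Z$. Expand $f_l$ in the rotation angle $\phi$ of $Z$, and let $\bar f_l$ be its mean over $\phi$ and $s$.

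On the smaller domain, the harmonics with $|n|>L^2$ sum to at most $CL\exp(-cL)|f_l|$. Let $f_l^{\le}$ be the sum of the others. By (21), the equation

$$(\partial_s+\alpha\,\partial_\phi)\,\mathcal T=f_l^{\le}-\bar f_l$$

has an $s$-periodic solution with $|\mathcal T|\le CL^6|f_l|$. The Lie transformation generated by $\mathcal T$ removes these harmonics and gives $\mathcal E_{l+1}=\mathcal E_l+\bar f_l$.

By Cauchy's inequalities, a Poisson bracket costs a factor $CL^2\lambda^{-3/2}$. The new remainder consists of the high harmonics and of brackets of $\mathcal T$ with functions of size $O(\lambda^2)$. Since $L^8\lambda^{1/2}=O(\lambda^{1/10})$,

$$|f_{l+1}|\le C\big(L^8\lambda^{1/2}+L\exp(-cL)\big)|f_l|\le|f_l|/10 .$$

After $L$ steps the remainder is at most $10^{-L}$, and $\mathcal E_L=\mathcal E+O^*(\lambda^{9/4})$. The total change of each coordinate is $O^*(L^7\lambda^{3/4})=O^*(\lambda^{2/5})$ times the corresponding size of the domain.

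In the new variables, $I$ and $\mathcal E_L$ change by at most $\lambda^{-C}10^{-L}$ per unit time. Over a time $\exp(L)$ their total change is smaller than any power of $\lambda$. In the old variables, $\mathcal E$ therefore changes by $O^*(\lambda^{9/4})$ and $|Z|^2$ by $O^*(\lambda^{19/10})$, as long as the orbit stays in the final domain. For the initial conditions in (c), these bounds keep $|\eta|<4\lambda$ and $|Z|<2\lambda^{3/4}$. So the orbit cannot leave that domain, and (4) holds for $\exp(\lambda^{-1/20})$ iterates of $F$.

Finally, we extend the coordinates along the whole chain by the rule that $P$ adds $2\pi$ to $\psi$. Their distortion remains $O^*(1)$ by Lemma 2. The Poincaré map leaves $\eta$, $Z$ and $\psi\bmod2\pi$ unchanged, except that $F^j$ is applied when the orbit passes from one end of the band to the other. Thus (4) holds at all the intermediate consequents. By (3), $\lambda^{-1/20}\ge\exp(\sigma m/41)$ for large $m$. This proves (c) and completes the proof of the Theorem. ∎

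In particular, an orbit starting within distance $\lambda^{6/5}$ of a point of $u_m$ keeps $|\mathcal E-\lambda^2|\le2\lambda^{11/5}$ throughout this time. It stays near a filament

$$\eta=\pm2\lambda\sin(\psi/2),\qquad |Z|=\text{const}.$$

For $|Z|>0$ the two branches of the filament are tubes. They meet in the 4D space along the circles $\psi\in2\pi\mathbb Z$, $\eta=0$, and they form $2m$ loops. Half of the loops surround the points of $s_m$. The other half surround the points of the symmetric orbit obtained by a half-turn about the $z$ axis. For $j=2$ and odd $m$, this orbit is also the mirror image of $s_m$ in the equatorial plane. The count agrees with the 4 loops for $m=2$ and the 14 loops for $m=7$ seen in KPP11.

## 3. Lyapunov Characteristic Numbers

KPP11 also distinguished the two kinds of orbits by the finite time Lyapunov Characteristic Number

$$LCN(t)=\frac1t\ln\frac{|\xi(t)|}{|\xi(0)|}.$$

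Here $t$ is the physical time, and we measure the deviation vector $\xi$ on the surface of section. One iterate of $F$ takes the time $\pi N\Omega_b^{-1}(1+o(1))$.

On the tori of part (b), which are Lagrangian and quasiperiodic, deviations grow at most linearly. So $LCN(t)=O(\ln t/t)$. On $u_m$ itself, the maximal limiting value is $\Omega_b\lambda(1+o(1))/(\pi N)$, with $\lambda$ given by (3).

For the orbits of part (c) we use the variables $(\psi,\eta/\lambda,Z/\lambda^{3/4})$. In these variables (14) gives $\|DF\|\le1+O^*(\lambda^{3/4})$. Returning to the original variables costs a factor $\exp(Cm)$. Throughout the confinement time, therefore,

$$LCN(t)\le C\Big(\frac mt+\frac{\lambda^{2/3}}m\Big).$$

This bound decays like $1/t$ for an exponentially long time and then remains exponentially small.

## 4. Conclusions

We have studied periodic orbits of high multiplicity in the rotating triaxial double Miyamoto potential. The results hold for all parameters satisfying (1), including those of KPP11. Our main conclusions are the following.

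- For every sufficiently large $m$ there are stable and simple unstable $m$-periodic orbits, both planar and three-dimensional. Formula (3) gives their small characteristic exponents, including the constant factor.
- For almost every Jacobi constant in an interval, the stable orbit is surrounded by chains of $m$ rotational tori, which fill a set of positive measure.
- The filament through the simple unstable orbit is the product of a pendulum separatrix with a circle. It has $2m$ loops, and its branches meet in the 4D space, not only in projections.
- Apart from an exponentially small set of Jacobi constants, all orbits starting close to the simple unstable orbit stay in a thin layer around the filament for at least $\exp\exp(\sigma m/41)$ intersections. No cloud can form earlier.

We have not computed $m_0$, and the Theorem does not cover the particular 2-periodic and 7-periodic orbits of KPP11, which lie in the inner part of the model. We do not claim that the exponent $1/20$ is optimal. We have also not proved that some orbits eventually leave the filament.

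## 5. References

Gelfreich V.G. and Lazutkin V.F. [2001] "Splitting of separatrices: perturbation theory and exponential smallness" *Russ. Math. Surv.* **56**, 499-558.

Gelfreich V., Simó C. and Vieiro A. [2013] "Dynamics of 4D symplectic maps near a double resonance" *Physica D* **243**, 92-110.

Guardia M., Martín P. and Seara T.M. [2016] "Oscillatory motions for the restricted planar circular three body problem" *Invent. Math.* **203**, 417-492.

Katsanikas M., Patsis P.A. and Contopoulos G. [2013] "Instabilities and stickiness in a 3D rotating galactic potential" *Int. J. Bif. Chaos* **23**, arXiv:1201.2108.

Katsanikas M., Patsis P.A. and Pinotsis A.D. [2011] "Chains of rotational tori and filamentary structures close to high multiplicity periodic orbits in a 3D galactic potential" *Int. J. Bif. Chaos* **21**, arXiv:1103.3981 (KPP11).

Lange S., Richter M., Onken F., Bäcker A. and Ketzmerick R. [2014] "Global structure of regular tori in a generic 4D symplectic map" *Chaos* **24**, 024409.

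Magnus W. and Winkler S. [1966] *Hill's Equation*, Interscience, New York.

Martín P., Ramírez-Ros R. and Tamarit-Sariol A. [2016a] "On the length and area spectrum of analytic convex domains" *Nonlinearity* **29**, arXiv:1410.1623.

Martín P., Ramírez-Ros R. and Tamarit-Sariol A. [2016b] "Exponentially small asymptotic formulas for the length spectrum in some billiard tables" *Exp. Math.* **25**, arXiv:1504.08243.

Medvedev A.G., Neishtadt A.I. and Treschev D.V. [2015] "Lagrangian tori near resonances of near-integrable Hamiltonian systems" *Nonlinearity* **28**, arXiv:1311.0132.

Morbidelli A. and Giorgilli A. [1995] "Superexponential stability of KAM tori" *J. Stat. Phys.* **78**, 1607-1617.

Neishtadt A.I. [1984] "The separation of motions in systems with rapidly rotating phase" *J. Appl. Math. Mech.* **48**, 133-139.

Onken F., Lange S., Ketzmerick R. and Bäcker A. [2016] "Bifurcations of families of 1D-tori in 4D symplectic maps" *Chaos* **26**, 063124.

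Pöschel J. [1993] "Nekhoroshev estimates for quasi-convex Hamiltonian systems" *Math. Z.* **213**, 187-216.

Rüssmann H. [2001] "Invariant tori in non-degenerate nearly integrable Hamiltonian systems" *Regul. Chaotic Dyn.* **6**, 119-204.

Sevryuk M.B. [1995] "KAM-stable Hamiltonians" *J. Dynam. Control Systems* **1**, 351-366.

Todesco E. [1994] "Analysis of resonant structures of four-dimensional symplectic mappings, using normal forms" *Phys. Rev. E* **50**, R4298-R4301.

Zachilas L., Katsanikas M. and Patsis P.A. [2013] "The structure of phase space close to fixed points in a 4D symplectic map" *Int. J. Bif. Chaos* **23**, arXiv:1205.4575.
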